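\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mdr}{\operatorname{mdr}}
\newcommand{\Der}{\operatorname{Der}}

\title[Free real line arrangements with bounded multiplicities]{Boundedness of free real line arrangements\\ with bounded multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

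\begin{document}

\begin{abstract}
We prove that, for every $k$, a free arrangement of real lines with no point of multiplicity greater than $k$ has a bounded number of lines. This was known for $k\le5$. More precisely, for fixed $k\ge3$ and large $d$, the least possible degree of a Jacobian syzygy of such an arrangement of $d$ lines, free or not, is exactly $\lceil 2d/3\rceil-2$. The general bound of Dimca gives only $2d/k-2$. The proof starts from a recent theorem which finds a cubic curve through a positive proportion of any dense family of collinear triples. We show that, in the presence of a syzygy of low degree, all the dual points of a suitable sub-arrangement lie on a single irreducible cubic. As a by-product, in the same range we find the largest Tjurina number and the smallest number of regions, which is $\lceil d^2/3\rceil$, and we verify Dirac's conjecture.
\end{abstract}

\maketitle

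\section{Introduction}

Let $\cA$ be an arrangement of $d$ lines in $\PP^2(\CC)$, with equation $f=\prod_{H\in\cA}\alpha_H$ in $S=\CC[x,y,z]$. The Jacobian syzygies of $f$ form the graded module
\[
D_0(\cA)=\{(a,b,c)\in S^3\ :\ af_x+bf_y+cf_z=0\}.
\]
Write $d_1\le d_2\le\cdots$ for the degrees of its minimal generators, and put $\mdr(\cA)=d_1$. The arrangement is \emph{free} if $D_0(\cA)$ is a free module, and then $d_1+d_2=d-1$. In general the integer $d_1+d_2-(d-1)\ge0$ is the \emph{type} of $\cA$ \cite{ADP}. Type $0$ means free and type $1$ means plus-one generated. We call $\cA$ \emph{real} if the forms $\alpha_H$ can be chosen real, and we write $m(\cA)$ for the largest number of its lines through one point.

The standard infinite families of free arrangements, such as the monomial arrangements and those coming from regular polygons, have points of arbitrarily high multiplicity. It is natural to ask whether this is forced.

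\begin{problem}[compare \cite{Jan26,Pok26}]\label{prob}
Fix $k$. Is the number of lines of a free arrangement with $m(\cA)\le k$ bounded?
\end{problem}

Dimca \cite{Dim17}, building on joint work with Sernesi \cite{DS14}, proved that $\mdr(\cA)\ge 2d/m(\cA)-2$. For a free arrangement with $m(\cA)\le3$ this gives $d\le9$, but it gives no bound when $k\ge4$. Pokora \cite{Pok26} raised the case $k=4$ over $\CC$ and settled it for supersolvable arrangements. For real arrangements, Janasz \cite{Jan26} proved boundedness when $k\le5$, by means of linear inequalities between the numbers of points of each multiplicity.

We solve Problem~\ref{prob} for real arrangements and every $k$. The reason is that large real arrangements of bounded multiplicity obey Dimca's bound for triple points.

\begin{maintheorem}
For every $k\ge3$ there is an integer $d_0(k)$ such that every real arrangement $\cA$ of $d\ge d_0(k)$ lines with $m(\cA)\le k$ satisfies
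\[
\mdr(\cA)\ \ge\ \Bigl\lceil\frac{2d}3\Bigr\rceil-2 .
\]
For every $d\ge3$, equality holds for some real arrangement with $m(\cA)=3$.
\end{maintheorem}

\begin{corollary}\label{cor:free}
For all $k\ge3$ and $t\ge0$, only finitely many intersection lattices occur among the real arrangements of type at most $t$ with $m(\cA)\le k$. In particular this holds for free and for plus-one generated real arrangements.
\end{corollary}

\begin{proof}
If $d\ge d_0(k)$, the type is at least $2\mdr(\cA)-d+1\ge d/3-3$. Hence $d\le\max(d_0(k),3t+9)$.
\end{proof}

\subsection*{Strategy}
The \emph{excess} of a line of $\cA$ is $d-1$ minus the number of intersection points on it. We pass to a sub-arrangement in which every line has large excess, and then show that it has no point of multiplicity greater than three. The ingredients are:
\begin{itemize}
\item a bound for the number of intersection points on a line in terms of $\mdr$, of the kind proved by Abe \cite{Abe14} for free arrangements, which produces the sub-arrangement (Section~\ref{sec:reduction});
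\item the main theorem of the recent preprint \cite{CT26}, on the problem of collinear triples and cubic curves studied by Elekes--Szab\'o \cite{ES13} and Green--Tao \cite{GT13}, which we use to put most of the dual points on a cubic (Section~\ref{sec:structure});
\item an estimate for the chords of a cubic through an outside point, which shows that no dual point is left over (Section~\ref{sec:chords}).
\end{itemize}
The last step is what makes the results exact rather than asymptotic. The proofs are assembled in Section~\ref{sec:results}. They also describe the arrangements that come near the bound.

\begin{theorem}\label{thm:near}
Let $k\ge3$ and $\varepsilon>0$, and let $d$ be sufficiently large in terms of $k$ and $\varepsilon$. Let $\cA$ be a real arrangement of $d$ lines with $m(\cA)\le k$ and $r=\mdr(\cA)\le(\frac34-\varepsilon)d$. Then there is a sub-arrangement $\cB$ of $d-j$ lines, with
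\[
0\le j\le 3r+6-2d\qquad\text{and}\qquad \mdr(\cB)=r-j,
\]
whose dual points lie on an irreducible cubic curve.
\end{theorem}

The same method applies to two classical extremal problems. The first asks for the least number of regions into which $d$ lines with given maximal multiplicity divide $\PP^2(\RR)$; see Arnold \cite{Arn08} and Shnurnikov \cite{Shn16}. The second is Dirac's conjecture \cite{Dir51} that in a real arrangement other than a pencil some line contains at least $d/2-O(1)$ intersection points. Han \cite{Han17} obtained $d/3+1$ in general.

\begin{theorem}\label{thm:extremal}
Let $k\ge3$, let $d$ be sufficiently large in terms of $k$, and let $\cA$ be a real arrangement of $d$ lines with $m(\cA)\le k$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The global Tjurina number of $\cA$ is at most $\binom d2+\lfloor d(d-3)/6\rfloor+1$, and $\cA$ divides $\PP^2(\RR)$ into at least $\lceil d^2/3\rceil$ regions. Both bounds are attained, and only by arrangements whose dual points lie on an irreducible cubic.
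\item Some line of $\cA$ contains at least $d/2$ intersection points.
\end{enumerate}
\end{theorem}

\subsection*{On the scope of the results}
All the results above depend on the theorem of \cite{CT26}, which is stated as Theorem~\ref{thm:triples} and is not reproved here. We obtain no explicit value of $d_0(k)$. Both that theorem and Section~\ref{sec:chords} use the real numbers, and we do not settle Problem~\ref{prob} over $\CC$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Line arrangements and their dual sets}
Let $m_P$ be the multiplicity of an intersection point $P$ of $\cA$, and let $n_H$ be the number of intersection points on $H\in\cA$. The excess of $H$ is
\begin{equation}\label{eq:excess}
e_\cA(H)=d-1-n_H=\sum_{P\in H}(m_P-2).
\end{equation}
Put $X(\cA)=\sum_P\binom{m_P-1}2$. Deleting $H$ lowers $m_P$ by one at the points of $H$, so
\begin{equation}\label{eq:delete}
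X(\cA)=X(\cA\setminus\{H\})+e_\cA(H).
\end{equation}
The global Tjurina number is $\tau(\cA)=\sum_P(m_P-1)^2$. By Euler's formula, a real arrangement of at least two lines has $R(\cA)=1+\sum_P(m_P-1)$ regions. Since $\sum_P\binom{m_P}2=\binom d2$, we get
\begin{equation}\label{eq:tau}
\tau(\cA)=\binom d2+X(\cA),\qquad R(\cA)=1+\binom d2-X(\cA).
\end{equation}

A real arrangement is dual to a finite set $Z\subset\PP^2(\RR)$, and $m(\cA)\le k$ means that no line contains more than $k$ points of $Z$. The excess of $p\in Z$ is $e(p)=\sum_\ell(|\ell\cap Z|-2)$, summed over the lines joining $p$ to other points of $Z$. A \emph{triple} of $Z$ will always be a set of three distinct collinear points of $Z$. As $m-2\le\binom{m-1}2$ for $m\ge2$, the point $p$ belongs to at least $e(p)$ triples.

\subsection{Derivations}
Let $D(\cA)$ be the module of all $\theta\in\Der_\CC(S)$ with $\theta(\alpha_H)\in\alpha_HS$ for every $H\in\cA$, graded by the degree of the coefficients. It is the direct sum of $D_0(\cA)$ and $S\theta_E$, where $\theta_E=x\partial_x+y\partial_y+z\partial_z$. Thus $\mdr(\cA)$ is the least degree of a homogeneous element of $D(\cA)\setminus S\theta_E$. From $\alpha_HD(\cA\setminus\{H\})\subset D(\cA)\subset D(\cA\setminus\{H\})$ we get
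\begin{equation}\label{eq:monotone}
\mdr(\cA\setminus\{H\})\le\mdr(\cA)\le\mdr(\cA\setminus\{H\})+1 .
\end{equation}

\begin{theorem}[Dimca \cite{Dim17}, based on Dimca--Sernesi \cite{DS14}]\label{thm:dimca}
An arrangement of $d$ lines with $m(\cA)\le3$ has $\mdr(\cA)\ge 2d/3-2$.
\end{theorem}

\subsection{Real cubics}\label{subsec:cubics}
Irreducible means irreducible over $\CC$. Let $\Gamma$ be an irreducible cubic defined over $\RR$, with normalization $\widetilde\Gamma$ and smooth locus $G\subset\widetilde\Gamma$. It has at most one singular point. By B\'ezout's theorem, no four points of $\Gamma$ are collinear, and a triple of $\Gamma$ does not contain the singular point.

We recall the group law; see for instance \cite[\S2]{GT13}. With a real flex as origin, $G$ is a commutative algebraic group over $\RR$, and three distinct points of $G$ are collinear exactly when their sum is zero. The Lie group $G(\RR)$ is isomorphic to one of
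\[
\RR,\qquad \RR\times\ZZ/2,\qquad \RR/\ZZ,\qquad \RR/\ZZ\times\ZZ/2 .
\]
Let $\varphi\colon G(\RR)\to\RR$ be the first coordinate, taken in $[0,1)$ in the last two cases. It is at most two-to-one, and
\begin{equation}\label{eq:phi}
\varphi(a)+\varphi(b)-\varphi(a+b)\in\{0,1\}.
\end{equation}
Away from at most two points of discontinuity, $d\varphi$ is the restriction of an invariant algebraic $1$-form $\omega$ defined over $\RR$. This form has no zeros or poles on $G$, and its polar divisor on $\widetilde\Gamma$ has degree at most $2$.

\subsection{Incidence theorems}
We use three results from incidence geometry. The first is the main theorem of \cite{CT26}, in its form for a prescribed family of triples.

\begin{theorem}[\cite{CT26}]\label{thm:triples}
For every $k\ge3$ and $\delta>0$ there is $c>0$ such that the following holds for all sufficiently large $n$. Let $Z$ be a set of $n$ points in the real plane with at most $k$ on any line, and let $T$ be a family of at least $\delta n^2$ triples of $Z$. Then some real cubic curve contains at least $cn^2$ of the triples in $T$.
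\end{theorem}

It applies to subsets of $\PP^2(\RR)$, since we can choose a line at infinity that misses $Z$.

\begin{theorem}[Szemer\'edi--Trotter for curves; see Sz\'ekely \cite{Sze97}]\label{thm:ST}
Between $N$ points and $N'$ simple arcs in $\RR^2$, any two of the arcs having at most one common point, there are $O\bigl((NN')^{2/3}+N+N'\bigr)$ incidences.
\end{theorem}

\begin{theorem}[Green--Tao {\cite[Thm.~1.3]{GT13}}]\label{thm:GT}
For large $n$, a set of $n$ points in the real plane has at most $g(n):=\lfloor n(n-3)/6\rfloor+1$ lines containing exactly three of its points.
\end{theorem}

A subgroup of order $n$ of a smooth real cubic attains this bound \cite{BGS74}, \cite[\S2]{GT13}.

\section{Reduction to arrangements of large excess}\label{sec:reduction}

The following lemma is standard. It is closely related to Abe's restriction on the numbers $n_H$ of a free arrangement \cite{Abe14}, and we include the short proof.

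\begin{lemma}\label{lem:delete}
If $n_H\ge\mdr(\cA)+2$, then $\mdr(\cA\setminus\{H\})=\mdr(\cA)-1$.
\end{lemma}

\begin{proof}
Put $r=\mdr(\cA)$, choose coordinates with $\alpha_H=z$, and let $\theta=a\partial_x+b\partial_y+c\partial_z$ be an element of $D(\cA)\setminus S\theta_E$ of degree $r$. If $v\in\CC^3$ represents an intersection point, the value of $\theta$ at $v$ lies in every plane of $\cA$ through $v$, so it is a multiple of $v$. Therefore the binary form $y\,a(x,y,0)-x\,b(x,y,0)$, of degree $r+1$, has at least $n_H\ge r+2$ zeros on $H$. It vanishes identically, so $(a,b)\equiv h\cdot(x,y)$ modulo $z$ for some form $h$.

Since $z$ divides $c$, we can write $\theta-h\theta_E=z\theta'$. Then $\theta'\notin S\theta_E$, and $\theta'\in D(\cA\setminus\{H\})$ because $z$ is coprime to the other linear forms. Hence $\mdr(\cA\setminus\{H\})\le r-1$, and \eqref{eq:monotone} gives equality.
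\end{proof}

\begin{proposition}\label{prop:reduction}
Let $\cA$ be an arrangement of $d$ lines and let $r=\mdr(\cA)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is a sub-arrangement $\cB$ of $d-j$ lines, with $0\le j\le r$, such that $\mdr(\cB)=r-j$ and $e_\cB(H)\ge d-r-2$ for all $H\in\cB$.
\item If $d\ge234$ and $X(\cA)\ge d(d-3)/6$, there is a sub-arrangement $\cB$ of $n\ge d/6$ lines such that $e_\cB(H)\ge\frac3{10}n$ for all $H\in\cB$, and
\begin{equation}\label{eq:budget}
X(\cA)\le X(\cB)+\frac3{10}\sum_{i=n+1}^d i .
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Delete lines one at a time for as long as Lemma~\ref{lem:delete} applies. Each deletion lowers $\mdr$ by one, so the process stops after $j\le r$ steps. In the remaining arrangement $\cB$ every line has at most $r-j+1$ intersection points. By \eqref{eq:excess}, its excess is at least $(d-j-1)-(r-j+1)=d-r-2$.

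(b) Whenever the current arrangement has $i$ lines and one of them has excess less than $\frac3{10}i$, delete that line. Let $\cB$ be the final arrangement and $n$ its size. Then \eqref{eq:budget} follows from \eqref{eq:delete}. Since $X(\cB)\le n^2/2$, it gives
\[
\frac{d(d-3)}6\le\frac{n^2}2+\frac{3d(d+1)}{20}.
\]
Hence $n^2\ge d^2/30-13d/10$, which is at least $d^2/36$ for $d\ge234$.
\end{proof}

\section{Chords of a cubic through an outside point}\label{sec:chords}

An arbitrary set of $n$ points on a cubic can have a linear number of chords through a point off the cubic. We show that this is impossible for the points that lie in many triples. Green and Tao \cite[\S7]{GT13} treat a related question for cosets of finite subgroups. We do not have a coset at our disposal, and we use the convexity argument of Elekes, Nathanson and Ruzsa \cite{ENR00} instead.

Throughout this section $\Gamma$, $G$, $\varphi$ and $\omega$ are as in Section~\ref{subsec:cubics}, and $q\in\PP^2(\RR)\setminus\Gamma$. A \emph{chord} is an ordered pair $(a,b)$ of distinct points of $G(\RR)$ collinear with $q$. All implied constants are absolute. In particular they do not depend on $\Gamma$ or $q$.

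\subsection{The curve of chords}
Projection from $q$ is a morphism $\pi\colon\widetilde\Gamma\to\PP^1$ of degree $3$. Let $C$ be the normalization of the closure of
\[
\{(a,b)\in\widetilde\Gamma\times\widetilde\Gamma\ :\ a\ne b,\ \pi(a)=\pi(b)\},
\]
and let $p_1,p_2\colon C\to\widetilde\Gamma$ be the projections. They have degree $2$ and are defined over $\RR$. If the monodromy group of $\pi$ is $S_3$, then $C$ is connected. Otherwise $\pi$ is a cyclic cover, with a deck transformation $\sigma$ of order $3$, and $C$ is the disjoint union of the graphs of $\sigma$ and $\sigma^{-1}$.

At most one of the two points of a chord is a ramification point of $\pi$. So a chord is a smooth point of the fibre product, and it determines a unique real point of $C$. Consider the rational function
\[
\rho=p_2^*\omega/p_1^*\omega
\]
on $C$. It is defined over $\RR$.

\begin{lemma}\label{lem:slope}
The function $\rho$ is nonconstant on every component of $C$ that has a real point.
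\end{lemma}

\begin{proof}
Only one fibre of $\pi$ can contain points outside $G$, namely the fibre of the line joining $q$ to the singular point.

\emph{Case of monodromy $S_3$.} The local monodromies generate $S_3$ and their product is trivial, so at least two of them are transpositions. Hence some fibre has the form $a+2b$ with distinct $a,b\in G$. Choose a local coordinate $t$ at $b$, and one on $\PP^1$, such that $\pi=t^2$ near $b$. Since $\pi$ is unramified at $a$, the function $t$ is a local coordinate on $C$ at $(a,b)$, and $p_1$ is a function of $t^2$. So $p_1^*\omega$ vanishes at this point and $p_2^*\omega$ does not. Thus $\rho$ has a pole on the connected curve $C$.

\emph{Cyclic case.} By the Riemann--Hurwitz formula, $\pi$ has at least two totally ramified fibres. Hence $\sigma$ has a fixed point $a\in G$, and its derivative there is a primitive cube root of unity. Therefore $\rho$ takes a nonreal value on each of the two graphs. A component with a real point has infinitely many, because it is smooth, so $\rho$ also takes real values on it.
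\end{proof}

\begin{lemma}\label{lem:arcs}
After removing $O(1)$ points, $C(\RR)$ is a union of $O(1)$ open arcs, each of which is mapped by $(\varphi\circ p_1,\varphi\circ p_2)$ bijectively onto the graph of a strictly convex or strictly concave function on an interval.
\end{lemma}

\begin{proof}
The map $\pi$ has at most six branch points. By the Riemann--Hurwitz formula, the genera of the components of $C$ and the numbers of zeros and poles of $p_1^*\omega$ and $p_2^*\omega$, counted with multiplicity, are $O(1)$. So $\rho$ has degree $O(1)$. By Lemma~\ref{lem:slope} it has $O(1)$ critical points on the components with real points. By Harnack's inequality, $C(\RR)$ consists of $O(1)$ circles.

Remove one point from each circle, the zeros and poles of the two forms, and the critical points of $\rho$. Remove also the points that $p_1$ or $p_2$ sends outside $G$ or to a discontinuity of $\varphi$. On each remaining arc the functions $u=\varphi\circ p_1$ and $v=\varphi\circ p_2$ are analytic, $du$ does not vanish, and $dv/du=\rho$ is strictly monotone.
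\end{proof}

\subsection{Counting chords}

\begin{proposition}\label{prop:chords}
Let $W$ be a set of at most $n$ real points of $\Gamma$, and let $W'\subset W$ consist of points that belong to at least $n/4$ triples of $W$ each. Then there are $O(n^{2/3})$ chords $(a,b)$ with $a,b\in W'$.
\end{proposition}

\begin{proof}
We may assume that $W\subset G$. By Lemma~\ref{lem:arcs}, it suffices to bound the number $M$ of such chords on one arc. Let $K\subset\RR^2$ be the corresponding graph, and put
\[
U=\varphi(W),\qquad Y=\{\varphi(-w)+i\ :\ w\in W,\ i\in\{0,1\}\}.
\]
Consider the point set $Y\times Y$, of size at most $4n^2$, and the at most $n^2$ arcs $K+(u,v)$ with $(u,v)\in U\times U$. If $h$ is strictly convex or strictly concave and $s\ne0$, then $h(t)-h(t-s)$ is strictly monotone in $t$. Hence two of these arcs have at most one common point, and by Theorem~\ref{thm:ST} there are $O(n^{8/3})$ incidences.

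Let $a\in W'$. Two triples through $a$ have no other point in common, so there are at least $n/2$ points $w\in W$ with $-(a+w)\in W$. As $\varphi$ is at most two-to-one, \eqref{eq:phi} gives at least $n/4$ elements $u\in U$ with $\varphi(a)+u\in Y$. So for each of the $M$ chords $(a,b)$ there are at least $n^2/16$ pairs $(u,v)\in U\times U$ for which
\[
(\varphi(a)+u,\ \varphi(b)+v)\in(Y\times Y)\cap\bigl(K+(u,v)\bigr).
\]
Different chords give different points of $K$, so all these incidences are distinct. Therefore $Mn^2/16=O(n^{8/3})$.
\end{proof}

\section{Point sets of large excess}\label{sec:structure}

We first iterate Theorem~\ref{thm:triples} until almost all triples are accounted for.

\begin{lemma}\label{lem:cover}
For every $k\ge3$ and $\delta>0$ there is an integer $s$ such that the following holds for large $n$. If $Z\subset\PP^2(\RR)$ has $n$ points, at most $k$ on any line, then there are at most $s$ distinct irreducible real cubics such that fewer than $\delta n^2$ triples of $Z$ are contained in none of them.
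\end{lemma}

\begin{proof}
Let $c$ be given by Theorem~\ref{thm:triples}. As long as at least $\delta n^2$ triples are contained in none of the cubics chosen so far, apply that theorem to these triples and add the resulting cubic to the list. Each pair of points lies in fewer than $k$ triples, so there are fewer than $kn^2$ triples in all. The process therefore stops after at most $k/c$ steps.

A reducible cubic is a union of lines, or of a line and a smooth conic. Every triple on it has a point on a linear component. These components contain at most $3k$ points of $Z$, and each point lies in fewer than $kn$ triples. Since $3k^2n<cn^2$ for large $n$, all the chosen cubics are irreducible.
\end{proof}

\begin{theorem}\label{thm:structure}
Let $k\ge3$ and $\varepsilon>0$, and let $n$ be sufficiently large in terms of $k$ and $\varepsilon$. Let $Z\subset\PP^2(\RR)$ have $n$ points, at most $k$ on any line, and suppose that
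\[
e(p)\ge\Bigl(\frac14+\varepsilon\Bigr)n\qquad\text{for every }p\in Z .
\]
Then $Z$ is contained in an irreducible cubic. In particular, no four points of $Z$ are collinear.
\end{theorem}

\begin{proof}
Put $\xi=\min\bigl(\varepsilon/2,\,1/(32k)\bigr)$ and apply Lemma~\ref{lem:cover} with $\delta=\xi^2$. Call a triple \emph{stray} if it is contained in none of the resulting cubics. Call a point of $Z$ \emph{good} if it belongs to fewer than $\xi n$ stray triples and lies on at most one of the cubics, and \emph{bad} otherwise. Two of the cubics share at most nine points. So for large $n$ the number of bad points is at most
\begin{equation}\label{eq:bad}
3\xi n+9s^2\le4\xi n\le\frac n{8k}.
\end{equation}

\emph{Step 1: the good points lie on one cubic.} A good point $p$ belongs to at least $e(p)$ triples, and hence to at least $(\frac14+\frac\varepsilon2)n$ triples that are not stray. So $p$ lies on exactly one of the cubics, and that cubic contains all these triples. They meet only in $p$, so the cubic contains at least $(\frac12+\varepsilon)n$ points of $Z$. Two distinct cubics with this property would share at least $2\varepsilon n>9$ points. Hence a single cubic $\Gamma$ contains all the good points, and each good point belongs to at least $n/4$ triples of $Z\cap\Gamma$.

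\emph{Step 2: there are no other points.} Suppose that $q\in Z\setminus\Gamma$. Each line through $q$ contributes less than $k$ to $e(q)$. So at least $n/(4k)$ lines through $q$ contain two or more further points of $Z$. By \eqref{eq:bad}, at most $n/(8k)$ of these lines contain a bad point other than $q$. Each of the remaining lines contains two good points. They are smooth points of $\Gamma$, since they belong to triples of $\Gamma$. We obtain at least $n/(8k)$ chords through $q$ joining good points. For large $n$ this contradicts Proposition~\ref{prop:chords}, applied with $W=Z\cap\Gamma$ and with $W'$ the set of good points.
\end{proof}

\begin{remark}
The constant $\frac14$ cannot be lowered. Take a subgroup of order $N$ on each of two smooth real cubics in general position. The union has $n=2N$ points, no four of them collinear, and every point has excess $n/4-O(1)$. For large $N$ it lies on no cubic.
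\end{remark}

\section{Results}\label{sec:results}

\begin{proof}[Proof of Theorem~\ref{thm:near}]
Let $\cB$ and $j$ be given by Proposition~\ref{prop:reduction}(a), and put $n=d-j$. Then $n\ge d-r\ge d/4$. For large $d$, every line of $\cB$ has
\[
e_\cB(H)\ge d-r-2\ge\Bigl(\frac14+\varepsilon\Bigr)d-2\ge\Bigl(\frac14+\frac\varepsilon2\Bigr)n .
\]
By Theorem~\ref{thm:structure}, the dual points of $\cB$ lie on an irreducible cubic and $m(\cB)\le3$. Theorem~\ref{thm:dimca} now gives
\[
r-j=\mdr(\cB)\ge\frac23(d-j)-2,
\]
which is the inequality $j\le3r+6-2d$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Put $r=\mdr(\cA)$. If $r>2d/3$ there is nothing to prove. Otherwise Theorem~\ref{thm:near} applies with $\varepsilon=\frac1{12}$ and gives $3r+6-2d\ge0$. Since $r$ is an integer, $r\ge\lceil2d/3\rceil-2$. Arrangements attaining the bound are constructed in Section~\ref{subsec:examples}.
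\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extremal}]
(a) We have $1+\binom d2-g(d)=\lceil d^2/3\rceil$. So by \eqref{eq:tau} both bounds are equivalent to $X(\cA)\le g(d)$.

Suppose that $X(\cA)\ge g(d)$, and let $\cB$ and $n\ge d/6$ be given by Proposition~\ref{prop:reduction}(b). By Theorem~\ref{thm:structure} with $\varepsilon=\frac1{20}$, the dual points of $\cB$ lie on an irreducible cubic. Hence $X(\cB)$ is the number of triple points of $\cB$, and $X(\cB)\le g(n)$ by Theorem~\ref{thm:GT}. For $i>50$ we have
\[
g(i)-g(i-1)\ge\frac{i-2}3-1>\frac3{10}\,i .
\]
If $n<d$, then \eqref{eq:budget} would give $X(\cA)<g(d)$. So $\cB=\cA$ and $X(\cA)=g(d)$. This proves the bound and the statement about equality. The arrangement dual to a subgroup of order $d$ of a smooth real cubic attains the bound.

(b) If some line $H$ has $e_\cA(H)<\frac3{10}d$, then $n_H>\frac7{10}d-1\ge d/2$. Otherwise $m(\cA)\le3$ by Theorem~\ref{thm:structure}. By the Sylvester--Gallai theorem $\cA$ has a double point, and a line $H$ through it has $n_H\ge1+(d-2)/2=d/2$.
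\end{proof}

\subsection{Extremal arrangements}\label{subsec:examples}
We use the classical $3$-nets on a cubic (see Yuzvinsky \cite{Yuz04}) and the syzygy attached to a pencil of curves (see \cite{Dim17}).

Write $d=3N+j$ with $N\ge1$ and $j\in\{0,1,2\}$. The identity component of a smooth real cubic is isomorphic to $\RR/\ZZ$. Let $\Lambda$ be its subgroup of order $N$, and choose three distinct cosets $\Lambda+a_1$, $\Lambda+a_2$, $\Lambda+a_3$ with $a_1+a_2+a_3=0$. Let $f_i$ be the product of the $N$ linear forms dual to the points of $\Lambda+a_i$, and let $\cA_N$ be the arrangement $f_1f_2f_3=0$. Then $m(\cA_N)=3$.

The curves $f_1=0$ and $f_2=0$ meet transversally in $N^2$ points, and $f_3$ vanishes at all of them. By Max Noether's theorem, $f_3$ is a linear combination of $f_1$ and $f_2$. Since $f_1/f_2$ is not constant, the cross product $\nabla f_1\times\nabla f_2$ is a nonzero derivation of degree $2N-2$. It annihilates $f_1$, $f_2$ and $f_3$, so $\mdr(\cA_N)\le2N-2$.

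Add $j$ general real lines. By \eqref{eq:monotone}, the resulting arrangement $\cA$ has
\[
\mdr(\cA)\le2N-2+j=\lceil2d/3\rceil-2,
\]
and $m(\cA)=3$. Equality holds by Theorem~\ref{thm:dimca}.

\subsection{Two further consequences}
Points of high multiplicity not only exist in a large free real arrangement, but involve a fixed proportion of its lines.

\begin{corollary}
Let $k\ge3$. In a free real arrangement of $d\ge\frac43d_0(k)$ lines, at least $(d-9)/4$ lines pass through a point of multiplicity greater than $k$.
\end{corollary}

\begin{proof}
Let $\cB$ consist of the lines that pass through no such point, so that $m(\cB)\le k$. If $|\cB|<d_0(k)$, then $|\cB|\le3d/4$. Otherwise the Main Theorem and \eqref{eq:monotone} give
\[
\tfrac23|\cB|-2\le\mdr(\cB)\le\mdr(\cA)\le\frac{d-1}2 .
\]
In both cases $|\cB|\le(3d+9)/4$.
\end{proof}

Art\'es, Gr\"unbaum and Llibre \cite{AGL98} proved that a planar polynomial vector field of degree $n$ with finitely many invariant lines has at most $3n$ of them, counting the line at infinity. For real lines of bounded multiplicity, the correct coefficient is half as large.

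\begin{corollary}
Let $k\ge3$ and let $n$ be sufficiently large in terms of $k$. Let $\cA$ be a real arrangement with $m(\cA)\le k$, consisting of the line at infinity and of invariant lines of a nonzero polynomial vector field of degree at most $n$ on $\RR^2$. Then $|\cA|\le\frac32n+3$. For even $n$ this bound is attained.
\end{corollary}

\begin{proof}
Homogenizing the vector field gives a nonzero $\theta\in D(\cA)$ of degree $n$ with $\theta(z)=0$. It is not a multiple of $\theta_E$, so $\mdr(\cA)\le n$. If $|\cA|>\frac32n+3$ and $n$ is large, this contradicts the Main Theorem.

For even $n$, take $\cA_N$ with $N=n/2+1$, in coordinates in which $z=0$ is one of its lines. Let $\theta$ be the real derivation of degree $n$ found in Section~\ref{subsec:examples}. Then $\theta-(\theta(z)/z)\theta_E$ restricts to the required vector field on the plane $z=1$.
\end{proof}

\end{document}
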